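\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,times}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exmp}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\def\bZ{\mathbb Z}\def\bQ{\mathbb Q}\def\bC{\mathbb C}\def\bP{\mathbb P}
\def\bV{\mathbb V}\def\bW{\mathbb W}
\def\cO{\mathscr O}\def\cG{\mathscr G}\def\cK{\mathscr K}
\def\fm{\mathfrak m}\def\one{\mathbf 1}
\def\Hilb{{\sf Hilb}}\def\Hom{{\sf Hom}}\def\sfP{{\sf P}}
\title{Riemann-Roch theorem without denominators\\ in positive relative dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We prove a Riemann-Roch theorem without denominators for flat projective morphisms with reduced Cohen-Macaulay fibers of any positive dimension. It expresses each Chern class of a direct image, torsion included, as an explicit integral linear combination of tautological integrals over relative Hilbert schemes of points. The formula holds for $K_0$ over fields and Dedekind rings, and for higher $K$-theory over perfect fields. No resolution of singularities is used.
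\end{abstract}

\section{Introduction}
For a smooth projective morphism $f:Y\to X$ of smooth varieties and $\xi\in K_0(Y)$, Grothendieck's theorem \cite{BS} gives
\begin{equation}\label{grr}
{\sf ch}(f_*\xi)=f_*\big({\sf ch}(\xi)\cdot{\sf td}(T_f)\big)\quad\text{in }\ {\sf CH}^*(X)_\bQ .
\end{equation}
This determines the Chern classes $c_i(f_*\xi)$ modulo torsion. It says nothing about them in a cohomology theory with torsion coefficients.

For a closed immersion the Chern classes themselves are given by the Riemann-Roch theorem without denominators, proposed in \cite{SGA6} and proved by Jouanolou \cite{J}. Gillet \cite{Gi} extended it to higher $K$-theory; see also \cite{KY}, \cite{N}. Asakura and Sato \cite{AS} proved it for theories without homotopy invariance, such as logarithmic Hodge-Witt sheaves and $p$-adic \'etale Tate twists. These examples have torsion coefficients, so that the rational formula which they obtain for projective morphisms is empty there. In relative dimension zero, Fulton and MacPherson \cite{FM} computed $c_i(f_*\xi)$ for \'etale coverings by means of multiplicative transfers. In positive relative dimension, Pappas \cite{P} showed in characteristic zero that \eqref{grr} holds integrally once its denominators are cleared. His theorem computes a multiple of each Newton class of $f_*\xi$, for example $12\,c_1(f_*\xi)$ for a family of curves.

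In this paper we compute the classes $c_i(f_*\xi)$ themselves in every positive relative dimension. They are not determined by the Chern classes of $\xi$ (Proposition \ref{sharp}), so a formula must look beyond $Y$. Ours uses the restriction of $\xi$ to finite subschemes of the fibers. It involves no Todd class and no polarization.

\subsection{Setting and results}\label{setting}
Let $S$ be the spectrum of a field or of a Dedekind ring, and let $X$ be an integral quasi-projective $S$-scheme. We fix an integer $j\ge0$. \emph{If $j>0$, we assume that $S$ is the spectrum of a perfect field.} We write $A^i(X,0)$ for the Chow group in codimension $i$ and $A^i(X,j)$ for the higher Chow group. For $X$ smooth over a field, this is $H^{2i-j}(X,\bZ(i))$. Let $f:Y\to X$ be a morphism such that:
\begin{enumerate}
\item[($*_1$)] \emph{$f$ is flat and projective.}
\item[($*_2$)] \emph{The geometric fibers of $f$ are non-empty, reduced, Cohen-Macaulay and of pure dimension $d\ge1$.}
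\end{enumerate}
Smooth families and semistable families are examples. Choose an integer $e$ such that, at every closed point of every geometric fiber, some system of parameters generates an ideal of colength $\le e$. The degree of the fibers in a projective embedding is such an integer, and $e=1$ works for smooth $f$. Put
\[ M(m):=e\,(2m)^d+2m . \]

The subschemes of length $k$ which are \'etale and lie in the smooth locus of $f$ form an open subscheme of $\Hilb^k(Y/X)$, smooth of relative dimension $dk$ over $X$. Let $\pi_k:Y^{[k]}\to X$ be its reduced closure. A vector bundle $E$ on $Y$ defines the \emph{tautological bundle} $E^{[k]}$ on $Y^{[k]}$, with fiber $H^0(Z,E|_Z)$ at $Z$. This functor is exact and induces a homomorphism $K_j(Y)\to K_j(Y^{[k]})$, $\xi\mapsto\xi^{[k]}$. For a polynomial $\gamma$ in Chern classes we put
\[ \int_{Y^{[k]}/X}\gamma:=\pi_{k*}\big(\gamma\cap[Y^{[k]}]\big). \]

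Let $\xi\in K_j(Y)$. If $j=0$, we assume that $\xi$ has constant rank and write $\chi$ for its Euler characteristic on the fibers. If $j>0$, we put $\chi:=0$. For $i\ge1$, let $\Lambda(i,d)$ be the set of sequences of integers $l=(l_1,\dots,l_d)$ such that
\[ 1\le l_\nu\le i_{\nu-1}\quad(1\le\nu\le d),\qquad\text{where }\ i_\nu:=i+l_1+\dots+l_\nu . \]
Note that $i_d\le2^di$. We define
\begin{align}
\varepsilon_l(\chi)&:=(-1)^{l_1+\dots+l_d}\binom{\chi+i}{i-l_1}\prod_{\nu=2}^d\binom{i_{\nu-1}}{l_\nu}\in\bZ,\label{eps}\\
\sfP_{i,k}(\xi)&:=\sum_{l\in\Lambda(i,d)}\varepsilon_l(\chi)\;c_{i_d}(\xi^{[k]})\prod_{\nu=1}^d c_{k-l_\nu}(\cO_Y^{[k]}).\notag
\end{align}

\begin{thm}[\S\ref{sectRR}]\label{main}
For every $i\ge1$ and every integer $M\ge M(2^di)$, we have
\[ c_i(f_*\xi)\cap[X]=\sum_{k=1}^{M}\binom Mk\int_{Y^{[k]}/X}\sfP_{i,k}(\xi)\qquad\text{in }\ A^i(X,j). \]
\end{thm}

In terms of finite differences, the theorem says that
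\[ k\longmapsto(-1)^{k-1}\int_{Y^{[k]}/X}\sfP_{i,k}(\xi)\qquad(k\ge1) \]
\emph{is a polynomial function, whose value at $k=0$ is $c_i(f_*\xi)\cap[X]$.} Example \ref{curves} shows how the Todd coefficients appear in this extrapolation. The number $\chi$ is given by a formula of the same kind (Corollary \ref{euler}). It follows that all congruences between Chern numbers come from the integrality of intersection numbers on Hilbert schemes (Corollary \ref{HS}).

We deduce Theorem \ref{main} from the following identity.

\begin{thm}[\S\ref{sectRR}]\label{koszul}
Let $F$ be a vector bundle of rank $d$ on $Y$, and let $N\in\bZ$ be the degree of $c_d(F)$ on the generic fiber. For every $m\ge1$ and $M\ge M(m)$, we have in $A^m(X,j)$
\[ c_m\big(f_*(\xi\cdot\lambda_{-1}F^\vee)\big)\cap[X]=\sum_{k=1}^M\binom{M-N}{M-k}\int_{Y^{[k]}/X}c_m(\xi^{[k]})\,c_{dk}(F^{[k]}). \]
\end{thm}

\begin{rem}
\begin{enumerate}
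\item[(1)] The identities are integral. They can therefore be carried to any cohomology theory, with any coefficients, which receives cycle class maps compatible with Chern classes. We do not derive them from the axioms of \cite{AS} alone.
\item[(2)] A projective morphism of regular schemes is a closed immersion $\iota$ followed by a projection $p$ from a projective space, and Theorem \ref{main} applies to $p$ and $\iota_*\xi$. We have no intrinsic formula for morphisms which do not satisfy ($*_1$) and ($*_2$).
\item[(3)] We make no attempt to optimize $M(m)$. Some exponential growth in $d$ is necessary, by Proposition \ref{sharp}\,(2).
\end{enumerate}
\end{rem}

\subsection{Method of proof}
If $F$ is sufficiently positive, the zero scheme of a general section is a finite flat covering of degree $N$, and the left side of Theorem \ref{koszul} is a Chern class attached to the whole covering. This is the idea behind Deligne's intersection bundles \cite{De}. The $k$-th integral on the right is the sum of the same Chern class over all subschemes of length $k$ of the covering; compare G\"ottsche's use of Hilbert schemes in \cite{Go}. The main point is that the generating polynomial of these sums is divisible by $(1+q)^{N-M}$, where $M$ does not depend on $N$. Its top coefficient is then determined by the coefficients of degree $\le M$.

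This divisibility is an algebraic relative of Dold's decomposition of the cohomology of symmetric groups \cite{Do}. To prove it integrally, we descend the classes to a non-separated quotient of the Hilbert scheme. Tautological integrals with rational coefficients have been studied in \cite{EGL}, \cite{Re}, \cite{Be}. The use of Hilbert schemes to carry out divisions appears in Vishik's symmetric operations \cite{Vi}. We do not use these results.

In \S\ref{sectU} we recover Chern classes from those of a product with $1-L^{-1}$. The quotient is constructed in \S\ref{sectQ} and the divisibility is proved in \S\ref{sectD}. In \S\ref{sectZ} we bound the ramification of zero schemes. The theorems are proved in \S\ref{sectRR}, and \S\ref{sectE} contains consequences and examples.

\subsection{Notation and conventions}
Schemes are quasi-projective over $S$, and algebraic spaces are quasi-separated of finite type over $S$. Dimension is relative to $S$, as in \cite{Fu} \S20.1. If $Z$ is of pure dimension $n$, we put $A^m(Z,j):=A_{n-m}(Z,j)$, where the latter group is defined as follows.

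When $j=0$, we work with Chow groups and their Chern class operators; see \cite{Fu}, and the chapter \emph{Chow groups of spaces} of \cite{St} for algebraic spaces. Nothing else is needed in this case.

When $j>0$, let $D(Z)$ be the category of modules over the pull-back of the motivic Eilenberg-MacLane spectrum of $S$ in the stable homotopy category of $Z$. These categories have the six operations, also for algebraic spaces (\cite{Kh} Appendix A). For $z:Z\to S$ and any integer $j'$ we put
\[ A_p(Z,j'):=\Hom_{D(Z)}(\one(p)[2p+j'],z^!\one). \]
For schemes these are the higher Chow groups \cite{Vo}, \cite{Bl}; see \cite{Dg} for their formal properties. The universal Chern classes \cite{Gi}, \cite{Ri} are morphisms of Nisnevich sheaves of spaces, and hence give maps $c_m:K_j(Z)\to H^{2m-j}(Z,\bZ(m))$ for algebraic spaces as well as for schemes.

We use the following standard facts.
\begin{enumerate}
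\item[(C1)] The groups $A_p(-,j)$ have proper push-forward and smooth pull-back. They satisfy base change, localization, homotopy invariance and the projective bundle formula, and they vanish for $p>\dim Z$. In particular, removing a closed subset of codimension $>m$ does not change $A^m(Z,j)$. A reduced equidimensional algebraic space thus has a fundamental class, defined on a dense open subscheme.
\item[(C2)] For $\eta\in K_j(Z)$ and $m\ge1$, the operators $c_m(\eta):A_p(Z,0)\to A_{p-m}(Z,j)$ commute with smooth pull-back and satisfy the projection formula. If $\eta$ has rank $r$ and $L$ is a line bundle, then
\[ c(\eta+\eta')=c(\eta)\,c(\eta'),\qquad c(\eta\cdot L)=\sum_{s\ge0}c_s(\eta)\,(1+c_1(L))^{r-s}. \]
For $j>0$ these formulas are read with $r=0$ and $c_0=1$, and the product of two Chern classes of positive degree of elements of $K_j$ is read as zero.
\item[(C3)] Let $\bW$ be a subbundle of a vector bundle $\bV$ on a reduced equidimensional scheme. On the total space of $\bV$ we have $[\bW]=c_{\rm top}(\bV/\bW)\cap[\bV]$.
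\item[(C4)] (Used only for $j>0$.) For a scheme $Z$, motivic cohomology of weight zero is $H^*_{\rm cdh}(Z,\bZ)$, cf.\ \cite{BEM}. Thus $\Hom_{D(Z)}(\one,\one[-1])=0$, and $\Hom_{D(Z)}(\one,\one)$ is the group of locally constant functions $Z\to\bZ$.
\end{enumerate}

A function from $\bZ$ to an abelian group is \emph{polynomial} if one of its iterated differences is zero. A polynomial function which vanishes at all large integers is zero.

\section{Construction of universal coefficients}\label{sectU}
In this section we explain the integers \eqref{eps}. Let $Z$ be a scheme, and let $\eta\in K_j(Z)$ have constant rank $r$.

\begin{defn}
For $m,l\ge0$, we define a polynomial $\gamma_{m,l}(\eta)$ of degree $m$ in the Chern classes of $\eta$ by the following identity of power series in $a$:
\begin{equation}\label{gamma}
\sum_{l\ge0}\gamma_{m,l}(\eta)\,a^l=\sum_{s=0}^m c_{m-s}(\eta)\,c_s(-\eta)\,(1-a)^{-r-s}.
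\end{equation}
\end{defn}

\begin{lem}\label{recover}
\begin{enumerate}
\item[\rm(1)] For a line bundle $L$ on $Z$ and $n\ge1$, we have
\[ c_n\big(\eta\cdot(1-L^{-1})\big)=\sum_{l=0}^n\gamma_{n-l,l}(\eta)\,c_1(L)^l . \]
\item[\rm(2)] For $m\ge1$, we have
\[ c_m(\eta)=\sum_{l=1}^m(-1)^l\binom{r+m}{m-l}\gamma_{m,l}(\eta). \]
\end{enumerate}
\end{lem}
\begin{proof}
Assertion (1) follows from (C2). For (2), multiply \eqref{gamma} by $(1-a)^{r+m}$. The term of index $s$ on the right becomes a polynomial of degree at most $m-s$ in $a$. The coefficient of $a^m$ on the right is therefore $(-1)^mc_m(\eta)$. On the left it is $\sum_{l=0}^m(-1)^{m-l}\binom{r+m}{m-l}\gamma_{m,l}(\eta)$. Finally $\gamma_{m,0}(\eta)=c_m(\eta-\eta)=0$.
\end{proof}

Fix $i\ge1$ and put $X':=X\times(\bP^{2^di})^d$. Let $L_\nu$ be the pull-back of $\cO(1)$ from the $\nu$-th projective space, and put $a_\nu:=c_1(L_\nu)$. For $\alpha\in A^*(X',j)$, we write $[a^l]\alpha\in A^*(X,j)$ for the coefficient of $a_1^{l_1}\cdots a_d^{l_d}$ given by the projective bundle formula.

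\begin{prop}\label{iterate}
Let $\eta\in K_j(X)$ have rank $\chi$, and put $\eta':=\eta\cdot\prod_{\nu=1}^d(1-L_\nu^{-1})\in K_j(X')$. Then
\[ c_i(\eta)\cap[X]=\sum_{l\in\Lambda(i,d)}\varepsilon_l(\chi)\,[a^l]\big(c_{i_d}(\eta')\cap[X']\big). \]
\end{prop}
\begin{proof}
By Lemma \ref{recover}, we have
\[ c_i(\eta)=\sum_{l_1=1}^i(-1)^{l_1}\binom{\chi+i}{i-l_1}\,[a_1^{l_1}]\,c_{i+l_1}\big(\eta\cdot(1-L_1^{-1})\big). \]
The class $\eta\cdot(1-L_1^{-1})$ has rank $0$. Apply the same formula to its Chern class of degree $i_1=i+l_1$, with $L_2$ in place of $L_1$, and continue up to $L_d$.
\end{proof}

\section{A quotient of the Hilbert scheme of a covering}\label{sectQ}
Let $B$ be an integral scheme, and let $g:T\to B$ be a finite locally free morphism of degree $N$ which is generically \'etale. Let $T^{[k]}$ be the reduced closure of the generic fiber in $\Hilb^k(T/B)$, and put
\[ \pi:H:=\coprod_{k=0}^N T^{[k]}\longrightarrow B . \]
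This morphism is projective, and $T^{[0]}=T^{[N]}=B$. We fix an open subscheme $T^\circ\subset T$ which is \'etale over $B$. It need not be finite over $B$.

\begin{defn}
For a $B$-scheme $B'$, let $\cG(B')$ be the set of open and closed subschemes of $T_{B'}$ contained in $T^\circ_{B'}$. It is a group under symmetric difference.
\end{defn}

The idempotents of $g_*\cO_T$ are represented by an affine \'etale $B$-scheme. The condition of lying in $T^\circ$ is open, because $g$ is finite. Hence $\cG$ is an \'etale group scheme of finite type over $B$.

Let $C\in\cG(B')$, and let $Z\subset T_{B'}$ be a closed subscheme which is finite locally free over $B'$. Then $Z\cap C$ is flat and unramified over $B'$, so it is open and closed in $C$. We put
\[ C\cdot Z:=(Z\smallsetminus C)\amalg(C\smallsetminus Z). \]
This defines a free action of $\cG$ on $\coprod_k\Hilb^k(T/B)$. It preserves $H$, since $\cG$ is flat over $B$ and the generic fiber of $\cG\times_BH$ is therefore schematically dense. The quotient is a quasi-separated algebraic space of finite type, and we obtain a factorization
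\[ \pi:H\overset{\rho}{\longrightarrow}Q:=H/\cG\overset{\tau}{\longrightarrow}B \]
with $\rho$ \'etale and surjective. The geometric fibers of $\rho$ are the orbits of $\cG$. In general $\tau$ is not separated and $\rho$ is not finite. The next proposition is a substitute for the projection formula for $\rho$.

\begin{prop}\label{orbit}
Let $\phi:H\to\bZ$ be a locally constant function whose sum over every geometric fiber of $\rho$ is zero. Then $\pi_*(\phi\cdot\rho^*\alpha)=0$ for every $\alpha\in A_p(Q,j)$.
\end{prop}
\begin{proof}
\emph{The case $j=0$.} We may assume that $\alpha$ is the class of an integral closed subspace $W\subset Q$. Let $b\in B$ be the image of its generic point. We have $\rho^*[W]=\sum_s[W_s]$, where the $W_s$ are the irreducible components of $\rho^{-1}(W)$, and each $\kappa(W_s)$ is finite separable over the function field $\kappa(W)$. If $\kappa(W)$ is not finite over $\kappa(b)$, then every $\pi_*[W_s]$ is zero. Otherwise $\pi_*(\phi\cdot\rho^*[W])$ is the class of the closure of $b$ multiplied by
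\[ [\kappa(W):\kappa(b)]\cdot\sum_s\phi(W_s)\,[\kappa(W_s):\kappa(W)] . \]
The last sum is the sum of $\phi$ over a geometric fiber of $\rho$, and hence is zero.

\emph{The case $j>0$.} Write $\beta:B\to S$ for the structure morphism. By adjunction, $\alpha$ is a morphism $\tau_!\one(p)[2p+j]\to\beta^!\one$. The class $\pi_*(\phi\cdot\rho^*\alpha)$ is its composite with a twist and shift of
\[ u:\one\overset{\phi}{\longrightarrow}\pi_*\one=\pi_!\one=\tau_!\rho_!\rho^!\one\longrightarrow\tau_!\one . \]
It suffices to show that $u=0$.

Stratify $B$ by the number of points in the geometric fibers of $T^\circ$. This number is lower semicontinuous, and $T^\circ$ is finite \'etale over each stratum $U$. Over $U$ the group $\cG$ is thus finite, and each orbit has a unique member disjoint from $T^\circ$. So $Q_U$ is isomorphic to an open and closed subscheme of $H_U$, and $\rho_U$ is finite \'etale. By base change and (C4), the restriction $u|_U$ is the function on $Q_U$ obtained by summing $\phi$ over geometric fibers. Therefore $u|_U=0$.

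We now prove that $u|_{B'}=0$ for every closed union of strata $B'$, by induction on the number of strata. Let $\iota:U\hookrightarrow B'$ be the stratum on which the number of points is largest, which is open. The restriction of $u$ to $B'\smallsetminus U$ is zero by induction. By localization, $u|_{B'}$ comes from some $v:\one\to\iota_!\tau_{U!}\one$, and $v|_U=u|_U=0$. Let $\overline Q$ be the closure of $Q_U$ in $H_{B'}$, and put $\partial:=\overline Q\smallsetminus Q_U$. Both are projective over $B'$, and $\iota_!\tau_{U!}\one$ is the fiber of the restriction morphism between the direct images of $\one_{\overline Q}$ and $\one_\partial$. By (C4), $\Hom(\one,\iota_!\tau_{U!}\one)$ is the group of locally constant functions on $\overline Q$ which vanish on $\partial$. Such a function is determined by its restriction to $Q_U$. Hence $v=0$.
\end{proof}

\section{Divisibility theorem for finite coverings}\label{sectD}
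Let $g:T\to B$ be as in \S\ref{sectQ}, and let $\xi\in K_j(T)$ have constant rank $r$. We define $\xi^{[k]}$ and $\int_{T^{[k]}/B}$ as in \S\ref{setting}.

\begin{lem}\label{key}
Let $L$ be a line bundle on $B$, and let $\sigma$ be a section of $g^*L$ which is invertible on the generic fiber. Let $T^\circ\subset T$ be the open set where $g$ is \'etale and $\sigma$ is invertible. Assume that every geometric fiber of $T^\circ$ has at least $t$ points. Then for every $n\ge1$ the polynomial
\[ \sum_{k=0}^N q^k\int_{T^{[k]}/B}c_n\big(\xi^{[k]}\cdot(1-L^{-1})\big)\ \in\ A^n(B,j)[q] \]
is divisible by $(1+q)^t$.
\end{lem}
\begin{proof}
We form $\cG$ and $Q$ with this $T^\circ$. For a vector bundle $E$ on $T$, let $E^{[\bullet]}$ be the tautological bundle on $H$. It is a quotient of $\pi^*g_*E$. Multiplication by $\sigma$ is a morphism $E^{[\bullet]}\otimes L^{-1}\to E^{[\bullet]}$. It is injective, since it is bijective at the generic points of the reduced scheme $H$. Let $\cK(E)\subset\pi^*g_*E$ be the inverse image of its image. The exact sequence
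\begin{equation}\label{ses}
0\longrightarrow\cK(E)\longrightarrow\pi^*g_*E\oplus(E^{[\bullet]}\otimes L^{-1})\longrightarrow E^{[\bullet]}\longrightarrow0
\end{equation}
shows that $\cK(E)$ is a vector bundle and that $\cK$ is an exact functor.

Let $Z\subset T_H$ be the universal subscheme. Then $\cK(E)$ is the kernel of the morphism from $\pi^*g_*E$ to the direct image of $E|_{Z\cap\{\sigma=0\}}$. The action of $\cG$ does not change $Z\cap\{\sigma=0\}$, and kernels commute with the two \'etale morphisms $\cG\times_BH\rightrightarrows H$. So $\cK(E)$ is a $\cG$-invariant subsheaf of $\rho^*\tau^*g_*E$. By \'etale descent, $\cK=\rho^*\circ\overline\cK$ for an exact functor $\overline\cK$ with values in vector bundles on $Q$. Additivity applied to \eqref{ses} gives
\[ \xi^{[\bullet]}\cdot(1-L^{-1})=\rho^*\zeta,\qquad\zeta:=\tau^*g_*\xi-\overline\cK(\xi)\in K_j(Q). \]
Hence $c_n(\xi^{[\bullet]}\cdot(1-L^{-1}))\cap[H]=\rho^*\alpha$ with $\alpha:=c_n(\zeta)\cap[Q]$.

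Let $\phi:H\to\bZ[q]/(1+q)^t$ be the function equal to $q^k$ on $T^{[k]}$. An orbit of $\cG$ over a geometric point $b$ consists of the unions of a fixed subscheme disjoint from $T^\circ_b$, say of length $k_0$, with all subsets of $T_b^\circ$. The sum of $\phi$ over it is $q^{k_0}(1+q)^{\#T^\circ_b}=0$. The group $\bZ[q]/(1+q)^t$ is free of finite rank, and we conclude by applying Proposition \ref{orbit} to each coordinate of $\phi$.
\end{proof}

For $b\in B$, let $\delta(b)$ be the sum of the lengths of the non-reduced points of the geometric fiber of $T$ over $b$. The fiber has $N-\delta(b)$ reduced points, and $\delta$ is upper semicontinuous.

\begin{thm}\label{divisible}
Let $m\ge1$ and $R\ge0$. Assume that $\delta\le R$ on $B$ and that $N>R+2m$. Then
\[ I(q):=\sum_{k=0}^Nq^k\int_{T^{[k]}/B}c_m(\xi^{[k]})\ \in\ A^m(B,j)[q] \]
is divisible by $(1+q)^{N-R-2m}$.
\end{thm}
\begin{proof}
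For $1\le l\le m$, put
\[ G_l(q):=\sum_{k=0}^Nq^k\int_{T^{[k]}/B}\gamma_{m,l}(\xi^{[k]}). \]
We first show that $G_l(q)$ is divisible by $(1+q)^{N-R-m-l}$.

Let $P\to B$ be the bundle of lines in $g_*\cO_T$. Its relative dimension is $N-1\ge2m$. Put $L:=\cO_P(1)$, and let $\sigma$ be the tautological section of $L$ over $T_P$. It is invertible on the generic fiber. Define $T_P^\circ$ as in Lemma \ref{key}, and put $n:=m+l$. Let $P_n\subset P$ be the open set over which the geometric fibers of $T_P^\circ$ have at least $N-R-n$ points. At a point outside $P_n$, the section $\sigma$ vanishes at $n+1$ or more reduced points of the fiber. These are independent linear conditions, so $P\smallsetminus P_n$ has codimension $>n$ in each fiber of $P\to B$. By (C1), $A^n(P,j)=A^n(P_n,j)$.

Lemma \ref{key} over $P_n$ now shows that
\[ \sum_kq^k\int_{(T^{[k]}\times_BP)/P}c_n\big(\xi^{[k]}\cdot(1-L^{-1})\big)\ \in\ A^n(P,j)[q] \]
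is divisible by $(1+q)^{N-R-n}$. Since $n\le N-1$, Lemma \ref{recover}\,(1) identifies $G_l(q)$ with the coefficient of $c_1(L)^l$ in this polynomial under the projective bundle formula. This proves the claim.

The class $\xi^{[k]}$ has rank $rk$. By Lemma \ref{recover}\,(2), we have $I=\sum_{l=1}^m(-1)^l\Theta_l(G_l)$, where $\Theta_l$ multiplies the coefficient of $q^k$ by $\binom{rk+m}{m-l}$. This is an integer-valued polynomial in $k$ of degree $\le m-l$, hence an integral combination of the $\binom ks$ with $s\le m-l$. The operator $q^k\mapsto\binom ksq^k$ is $q^s$ times the $s$-th divided derivative, and it lowers the order of vanishing at $q=-1$ by at most $s$. So each $\Theta_l(G_l)$ is divisible by $(1+q)^{N-R-2m}$.
\end{proof}

\begin{cor}\label{interp}
In the situation of Theorem \ref{divisible}, let $M$ be an integer with $R+2m\le M\le N$. Then
\[ c_m(g_*\xi)\cap[B]=\sum_{k=1}^M\binom{M-N}{M-k}\int_{T^{[k]}/B}c_m(\xi^{[k]}). \]
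\end{cor}
\begin{proof}
The power series $(1+q)^{M-N}I(q)$ is a polynomial of degree $\le M$. Its coefficient of $q^M$ equals the coefficient of $q^N$ in $I(q)$, which is the left side. Expanding $(1+q)^{M-N}$ gives the right side, as $I(0)=0$.
\end{proof}

\section{Ramification of zero schemes}\label{sectZ}
We return to $f:Y\to X$. Let $F$ be a vector bundle of rank $d$ on $Y$. Choose an embedding of $Y$ in a projective space over $X$, and put $F_n:=F\otimes\cO(n)$. For $n\gg0$ the sheaf $f_*F_n$ is locally free and commutes with base change. Let $\bV\to X$ be its total space, and let $\mathscr T\subset Y\times_X\bV$ be the zero scheme of the universal section of $F_n$. We need a bound for the ramification of $\mathscr T\to\bV$ which does not depend on $n$.

\begin{lem}\label{local}
Let $(\cO,\fm)$ be the local ring at a closed point of a scheme of pure dimension $d\ge1$ over an algebraically closed field. Let $x_1,\dots,x_d$ be a system of parameters of colength $\le e_0$. For $s\in\cO^{\oplus d}$, let $\mu(s)\le\infty$ be the colength of the ideal $(s)$. Let $b\ge1$ and $w>e_0b^d$. Then the condition $\mu(s)>e_0b^d$ defines a closed subset of codimension $\ge d+b$ in $(\cO/\fm^w)^{\oplus d}$.
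\end{lem}
\begin{proof}
By Nakayama's lemma, the condition holds if and only if $(s)+\fm^w$ has colength $>e_0b^d$. It therefore defines a closed cone $\Sigma$, contained in the subspace $(\fm/\fm^w)^{\oplus d}$ of codimension $d$. For a non-zero polynomial $\varphi(z)=\sum_{v=1}^b\varphi_vz^v$, the ideal $(\varphi(x_1),\dots,\varphi(x_d))$ equals $(x_1^v,\dots,x_d^v)$ for some $v\le b$, and its colength is at most $e_0b^d$. So the vectors $(\varphi(x_1),\dots,\varphi(x_d))$ form a $b$-dimensional linear subspace of $(\fm/\fm^w)^{\oplus d}$ which meets $\Sigma$ only at $0$. The assertion follows.
\end{proof}

\begin{prop}\label{zero}
Fix $m,M\ge1$. For all sufficiently large $n$, there is an open subset $B\subset\bV$ with the following properties, where $T:=\mathscr T\times_\bV B$.
\begin{enumerate}
\item[\rm(1)] The complement of $B$ has codimension $>m$.
\item[\rm(2)] The morphism $g:T\to B$ is finite locally free and generically \'etale, with $\delta\le e(2m)^d$. The Koszul complex of the universal section is a resolution of $\cO_T$.
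\item[\rm(3)] For $k\le M$, the evaluation morphism $\pi_k^*\bV\to F_n^{[k]}$ on $Y^{[k]}$ is surjective. If $\bW_k\subset Y^{[k]}\times_X\bV$ denotes its kernel, then $T^{[k]}=\bW_k\times_\bV B$.
\end{enumerate}
\end{prop}
\begin{proof}
Fix $w>e(m+1)^d$. Forms of degree $\ell-1$ on a projective space surject onto the sections over any subscheme of length $\le\ell$, and some twist of $F$ is relatively globally generated. So we can take $n$ so large that the following holds: on every geometric fiber $Y_x$, the sections of $F_n$ have arbitrary jets modulo $\fm_y^w$ at any set of at most $\max(m+1,M)$ closed points $y$.

Fix a geometric fiber $Y_x$. For a section $s\in\bV_x$ and a closed point $y\in Y_x$, let $\mu_y(s)\le\infty$ be the length of the zero scheme at $y$. Put $\mu_1:=1$, and $\mu_b:=eb^d$ for $b\ge2$. The \emph{level} of $s$ at $y$ is the number of $b\in\{1,\dots,m+1\}$ with $\mu_y(s)>\mu_b$. By Lemma \ref{local}, having level $\ge b\geq 1$ at a given point $y$ is a condition of codimension $\ge d+b$ on the jet, with one exception. If $b=1$ and $y$ is singular, the codimension is $\ge d$. Since $Y_x$ is reduced, its singular locus has dimension $\le d-1$.

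Let $b_1,\dots,b_v$ be positive integers with sum $\le m+1$. Jets at $v$ distinct points are independent. A dimension count on $Y_x^v\times\bV_x$ therefore shows that the sections having levels $\ge b_1,\dots,\ge b_v$ at some $v$ distinct points form a set of codimension $\ge b_1+\dots+b_v$.

It follows that a general section has a reduced zero scheme. It also follows that, outside a set of codimension $>m$, the sum of the levels of $s$ at all points is at most $m$. For such an $s$, let $b_1,\dots,b_v$ be the positive levels. The zero scheme is finite, and its non-reduced points have total length at most
\[ e(b_1+1)^d+\dots+e(b_v+1)^d\le e(2b_1+\dots+2b_v)^d\le e(2m)^d . \]

Over the open set where $\mathscr T\to\bV$ is finite, the universal section is regular on each fiber, because the fibers are Cohen-Macaulay. So $\mathscr T$ is flat over this open set and is resolved there by the Koszul complex. Let $B$ be the smaller open set where $\delta\le e(2m)^d$. Then (1) and (2) hold.

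In (3), surjectivity holds by the choice of $n$. The scheme $\bW_k$ is reduced and is a closed subscheme of $\Hilb^k(\mathscr T/\bV)$. Let $\bW_k'\subset\Hilb^k(\mathscr T/\bV)$ be the open set of pairs $(Z,s)$ such that $Z$ consists of simple zeros of $s$. It is \'etale over $\bV$, and it contains the generic fiber of $\Hilb^k(\mathscr T/\bV)$. A simple zero is a smooth point of the fiber, so $\bW_k'\subset\bW_k$. A general section vanishing at $k$ given smooth points has simple zeros there, so $\bW_k'$ is dense in $\bW_k$. Hence $\bW_k$ is the reduced closure of the generic fiber.
\end{proof}

\section{Riemann-Roch theorem without denominators}\label{sectRR}
\begin{proof}[Proof of Theorem \ref{koszul}]
Fix $m$ and $M\ge M(m)$. Let $N_n$ be the degree of $c_d(F_n)$ on the generic fiber. It is a polynomial in $n$ which tends to infinity. We proceed in two steps.

\medskip\noindent
\textbf{Step 1.} We prove the formula for $F_n$ with $n\gg0$. Take $n$ so large that $N_n>M$ and that Proposition \ref{zero} applies. The covering $g:T\to B$ has degree $N_n$. By (C1) and Proposition \ref{zero}\,(1), the projection $p:B\to X$ induces an isomorphism
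\[ p^*:A^m(X,j)\overset{\sim}{\longrightarrow}A^m(B,j). \]
Let $\xi_T$ be the pull-back of $\xi$ to $T$. The Koszul resolution and flat base change give
\[ g_*\xi_T=p^*f_*(\xi\cdot\lambda_{-1}F_n^\vee)\quad\text{in }\ K_j(B). \]
For $k\le M$, Proposition \ref{zero}\,(3) and (C3) show that the class of $T^{[k]}$ in $Y^{[k]}\times_XB$ is $c_{dk}(F_n^{[k]})\cap[Y^{[k]}\times_XB]$. The class $\xi_T^{[k]}$ is the pull-back of $\xi^{[k]}$. Hence
\[ \int_{T^{[k]}/B}c_m(\xi_T^{[k]})=p^*\int_{Y^{[k]}/X}c_m(\xi^{[k]})\,c_{dk}(F_n^{[k]}). \]
Corollary \ref{interp} with $R=e(2m)^d$ is now the image under $p^*$ of the desired formula.

\medskip\noindent
\textbf{Step 2.} We show that both sides of the formula for $F_n$ are polynomial functions of $n\in\bZ$. The element $h:=[\cO(1)]-1\in K_0(Y)$ is nilpotent. So
\[ [F_n]=[F]\,(1+h)^n\quad\text{and}\quad\lambda_{-1}F_n^\vee=\sum_s(-1)^s[\Lambda^sF^\vee]\,(1+h)^{-sn} \]
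are polynomial in $n$. The same is true of $[F_n^{[k]}]$ and $f_*(\xi\cdot\lambda_{-1}F_n^\vee)$, by additivity. A polynomial function with values in a $K$-group is a finite sum $\sum_s\binom ns\eta_s$. Its total Chern class is $\prod_sc(\eta_s)^{\binom ns}$, and each homogeneous component of this product is polynomial in $n$. The integers $\binom{M-N_n}{M-k}$ are polynomial in $n$ as well. This proves the claim.

By Step 1, the difference of the two sides vanishes for $n\gg0$. It therefore vanishes for $n=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $X'$ and $L_\nu$ be as in \S\ref{sectU}. We apply Theorem \ref{koszul} to $Y\times_XX'\to X'$, with $F$ the pull-back of $L_1\oplus\dots\oplus L_d$. The Hilbert schemes are $Y^{[k]}\times_XX'$. Since $F$ is trivial on the fibers, we have $N=0$ and $\binom{M-N}{M-k}=\binom Mk$. Moreover
\[ f_*(\xi\cdot\lambda_{-1}F^\vee)=f_*\xi\cdot\prod_{\nu=1}^d(1-L_\nu^{-1})=:\eta',\qquad c_{dk}(F^{[k]})=\prod_{\nu=1}^d\ \sum_{l=0}^kc_{k-l}(\cO_Y^{[k]})\,a_\nu^l . \]
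Taking the coefficient of $a^l$, we obtain for $M\ge M(m)$
\begin{equation}\label{coeff}
[a^l]\big(c_m(\eta')\cap[X']\big)=\sum_{k=1}^M\binom Mk\int_{Y^{[k]}/X}c_m(\xi^{[k]})\prod_{\nu=1}^dc_{k-l_\nu}(\cO_Y^{[k]}).
\end{equation}
Substitute this, with $m=i_d\le2^di$, into Proposition \ref{iterate} for $\eta=f_*\xi$.
\end{proof}

\section{Consequences and examples}\label{sectE}
We first give the corresponding form of Hirzebruch's theorem.

\begin{cor}\label{euler}
Let $Y$ be a projective scheme over a field which satisfies {\rm($*_2$)}, and let $\xi\in K_0(Y)$ have constant rank. For $M\ge M(2^{d-1})$, we have
\[ \chi(Y,\xi)=\sum_{k=1}^M\binom Mk\sum_l\varepsilon_l\int_{Y^{[k]}}c_{l_1+\dots+l_d}(\xi^{[k]})\prod_{\nu=1}^dc_{k-l_\nu}(\cO_Y^{[k]}). \]
Here $l$ runs over the sequences with $l_1=1$ and $1\le l_\nu\le l_1+\dots+l_{\nu-1}$ for $\nu\ge2$, and
\[ \varepsilon_l:=\prod_{\nu=2}^d(-1)^{l_\nu}\binom{l_1+\dots+l_{\nu-1}}{l_\nu}. \]
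\end{cor}
\begin{proof}
The class $f_*\xi\cdot(1-L_1^{-1})$ has rank $0$ and first Chern class $\chi(Y,\xi)\,a_1$. Apply to this Chern class the remaining $d-1$ steps in the proof of Proposition \ref{iterate}, and use \eqref{coeff}.
\end{proof}

\begin{cor}\label{HS}
Let $\Phi$ be a rational linear combination of Chern numbers which takes integer values on all smooth complex projective varieties of dimension $d\ge1$. Then $\Phi(Y)$ is a universal integral linear combination of intersection numbers
\[ \int_{Y^{[k]}}c_{l_1+\dots+l_d}(\xi^{[k]})\prod_{\nu=1}^dc_{k-l_\nu}(\cO_Y^{[k]}), \]
where $\xi$ is a universal integral polynomial in the exterior powers of $T_Y$.
\end{cor}
\begin{proof}
Smooth projective varieties generate the complex cobordism groups. So the Hattori-Stong theorem \cite{Ha}, \cite{Sto} gives $\Phi(Y)=\chi(Y,\xi)$ for such a polynomial $\xi$. Now apply Corollary \ref{euler} with $e=1$.
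\end{proof}

\begin{exmp}\label{curves}
For a family of reduced curves, Theorem \ref{main} reads
\[ c_i(f_*\xi)\cap[X]=\sum_{k=1}^M\binom Mk\sum_{l=1}^i(-1)^l\binom{\chi+i}{i-l}\int_{Y^{[k]}/X}c_{i+l}(\xi^{[k]})\,c_{k-l}(\cO_Y^{[k]}). \]
With $\xi=\omega_{Y/X}$, this gives the integral Chern classes of the Hodge bundle of a family of stable curves.

Let us compare it with \eqref{grr}. Suppose that $f$ is smooth, that $\xi$ is a line bundle and that $i=1$. Put $x:=c_1(\xi)$ and $y:=c_1(\omega_{Y/X})$. On the $k$-th fiber power of $Y$, we have $c(\cO_Y^{[k]})=\prod_{t=2}^k(1-\sum_{s<t}\Delta_{st})$, where the $\Delta_{st}$ are the diagonal divisors. So $c_{k-1}(\cO_Y^{[k]})$ pulls back to $(-1)^{k-1}(k-1)!$ times the small diagonal. On the small diagonal, $\xi^{[k]}$ has Chern roots $x,\,x+y,\dots,\,x+(k-1)y$. Modulo torsion, the class $(-1)^{k-1}\int_{Y^{[k]}/X}\sfP_{1,k}(\xi)$ is therefore
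\[ -f_*\Big(\frac{k-1}2\,x^2+\frac{(k-1)^2}2\,xy+\frac{(k-1)(k-2)(3k-1)}{24}\,y^2\Big). \]
Its value at $k=0$ is $f_*\big(\frac12x^2-\frac12xy+\frac1{12}y^2\big)$, in agreement with \eqref{grr}.
\end{exmp}

We finally show that two features of our formulas cannot be avoided.

\begin{prop}\label{sharp}
\begin{enumerate}
\item[\rm(1)] There are a smooth projective morphism $f:Y\to X$ of smooth complex varieties and a class $\xi\in K_0(Y)$ of rank $0$ such that $c(\xi)=1$ and $c_1(f_*\xi)\ne0$.
\item[\rm(2)] For every $d\ge1$ there is a smooth projective variety $Y$ of dimension $d$ over a field such that $\chi(Y,\cO_Y)$ is not an integral combination of degrees of zero-cycles on the schemes $\Hilb^k(Y)$ with $1\le k<2^d$.
\end{enumerate}
\end{prop}
\begin{proof}
(1) Let $X$ be an elliptic curve with origin $o$ and a point $x$ of order $2$. Put $Y:=X\times\bP^2$, choose a point $z\in\bP^2$, and put $\xi:=[\cO_{(x,z)}]-[\cO_{(o,z)}]$. A point $y$ of a smooth threefold satisfies $c(\cO_y)=1+2[y]$. Hence $c(\xi)=1$, while $c_1(f_*\xi)=[x]-[o]\ne0$.

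(2) Over $\bC(s_1,t_1,\dots,s_d,t_d)$, let $Y$ be the product of the conics attached to the quaternion algebras $(s_\nu,t_\nu)$. The tensor product of these algebras is a division algebra of degree $2^d$, and it is split by the residue field of any closed point of $Y$. So every zero-cycle on $Y$ has degree divisible by $2^d$. A closed point of degree $n$ on $\Hilb^k(Y)$ gives a zero-cycle of degree $nk$ on $Y$. For $1\le k<2^d$ this forces $n$ to be even, whereas $\chi(Y,\cO_Y)=1$.
\end{proof}

\begin{thebibliography}{SGA6}
\bibitem[AS]{AS} Asakura, M., Sato, K.: Chern class and Riemann-Roch theorem for cohomology theory without homotopy invariance. arXiv:1301.5829
\bibitem[BEM]{BEM} Bachmann, T., Elmanto, E., Morrow, M.: $\mathbb A^1$-invariant motivic cohomology of schemes. arXiv:2508.09915
\bibitem[Be]{Be} B\'erczi, G.: Tautological integrals on Hilbert scheme of points I. arXiv:2303.14807
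\bibitem[Bl]{Bl} Bloch, S.: The moving lemma for higher Chow groups. J. Algebraic Geom. {\bf3} (1994)
\bibitem[BS]{BS} Borel, A., Serre, J.-P.: Le th\'eor\`eme de Riemann-Roch. Bull. Soc. Math. France {\bf86} (1958)
\bibitem[Dg]{Dg} D\'eglise, F.: Bivariant theories in motivic stable homotopy. Doc. Math. {\bf23} (2018)
\bibitem[De]{De} Deligne, P.: Le d\'eterminant de la cohomologie. Contemp. Math. {\bf67} (1987)
\bibitem[Do]{Do} Dold, A.: Decomposition theorems for $S(n)$-complexes. Ann. of Math. {\bf75} (1962)
\bibitem[EGL]{EGL} Ellingsrud, G., G\"ottsche, L., Lehn, M.: On the cobordism class of the Hilbert scheme of a surface. J. Algebraic Geom. {\bf10} (2001)
\bibitem[Fu]{Fu} Fulton, W.: Intersection Theory. 2nd ed., Springer, 1998
\bibitem[FM]{FM} Fulton, W., MacPherson, R.: Characteristic classes of direct image bundles for covering maps. Ann. of Math. {\bf125} (1987)
\bibitem[Gi]{Gi} Gillet, H.: Riemann-Roch theorems for higher algebraic $K$-theory. Adv. Math. {\bf40} (1981)
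\bibitem[Go]{Go} G\"ottsche, L.: A conjectural generating function for numbers of curves on surfaces. Comm. Math. Phys. {\bf196} (1998)
\bibitem[Ha]{Ha} Hattori, A.: Integral characteristic numbers for weakly almost complex manifolds. Topology {\bf5} (1966)
\bibitem[J]{J} Jouanolou, J.-P.: Riemann-Roch sans d\'enominateurs. Invent. Math. {\bf11} (1970)
\bibitem[Kh]{Kh} Khan, A. A.: Virtual fundamental classes of derived stacks I. arXiv:1909.01332
\bibitem[KY]{KY} Kondo, S., Yasuda, S.: The Riemann-Roch theorem without denominators in motivic homotopy theory. J. Pure Appl. Algebra {\bf218} (2014)
\bibitem[N]{N} Navarro, A.: On the higher Riemann-Roch without denominators. arXiv:1901.09337
\bibitem[P]{P} Pappas, G.: Integral Grothendieck-Riemann-Roch theorem. Invent. Math. {\bf170} (2007)
\bibitem[Re]{Re} Rennemo, J. V.: Universal polynomials for tautological integrals on Hilbert schemes. Geom. Topol. {\bf21} (2017)
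\bibitem[Ri]{Ri} Riou, J.: Algebraic $K$-theory, $\mathbb A^1$-homotopy and Riemann-Roch theorems. J. Topol. {\bf3} (2010)
\bibitem[SGA6]{SGA6} Berthelot, P., Grothendieck, A., Illusie, L.: Th\'eorie des intersections et th\'eor\`eme de Riemann-Roch. Lecture Notes in Math. 225, Springer, 1971
\bibitem[St]{St} The Stacks Project Authors: The Stacks Project
\bibitem[Sto]{Sto} Stong, R. E.: Relations among characteristic numbers I. Topology {\bf4} (1965)
\bibitem[Vi]{Vi} Vishik, A.: Symmetric operations in algebraic cobordism. Adv. Math. {\bf213} (2007)
\bibitem[Vo]{Vo} Voevodsky, V.: Motivic cohomology groups are isomorphic to higher Chow groups in any characteristic. Int. Math. Res. Not. (2002), no. 7
\end{thebibliography}
\end{document}
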